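\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Approximating stable matchings by counting proposals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\hfill$\Box$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
Paluch proved that a largest stable matching, with ties and incomplete lists
on both sides, can be approximated within a factor of $\frac32$ in linear
time. We give a short, self-contained proof of this theorem, using an
algorithm in which women accept all proposals and merely count them. Stability
and the approximation guarantee are read off the final values of the counters.
The proof needs neither an auxiliary instance nor the Gale--Shapley theorem.
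The same algorithm works for the Hospitals-Residents problem.
\end{abstract}

\section{Introduction}

An instance of the {\bf Stable Matchings} problem is a bipartite graph
$G=(U\cup W,E)$ in which $U$ is a set of men, $W$ is a set of women and the
edges are the mutually acceptable pairs. Every person $v$ has a
{\bf preference list} $L_v$, which divides the neighbours of $v$ into nonempty
groups, called {\bf ties}, and orders the groups from best to worst. A tie may
have just one member. We say that $v$ {\bf prefers} $x$ to $y$ if $x$ lies in
a strictly better tie than $y$. We ignore people without neighbours and write
$m$ for the total length of the lists.

A {\bf matching} $M$ is a set of disjoint edges. A person covered by no edge
of $M$ is {\bf single}. An edge {\bf blocks} $M$ if each of its ends is single
or prefers the other end to his or her partner in $M$. A matching that no edge
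blocks is {\bf stable}. Gale and Shapley \cite{GS} showed that a stable
matching always exists. With ties, stable matchings can differ in size, and
finding a largest one is $NP$-hard \cite{Manlove}.

\medskip
\noindent{\bf Previous results}
Z.~Kir\'aly \cite{Kir1} gave a $\frac53$-approximation algorithm, and McDermid
\cite{McDermid} reached $\frac32$. This ratio is best possible under a strong
form of the Unique Games Conjecture \cite{DMM}. Paluch \cite{Paluch} attained
it in $O(m)$ time, and Z.~Kir\'aly \cite{Kir2} later gave another linear-time
algorithm. Both add exceptions to the Gale--Shapley acceptance rule, which say
when a woman must leave her partner for an equally good or a worse man.

The simplest earlier proof that we know is due to Yokoi \cite{Yokoi}. It
builds on \cite{Kir2,HMY} and was developed further in \cite{CKY,Csaji}.
Specialized to our problem, it replaces every edge by three parallel copies
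and interleaves the copies into a strict list for each person. It then applies
the Gale--Shapley algorithm, with its correctness proof and time bound, to the
resulting multigraph. Finally it translates comparisons between copies back
into the original preferences to verify stability and the ratio.

\medskip
\noindent{\bf Our results}
We prove all the guarantees of the main theorem of \cite{Paluch} for a simpler
algorithm: the output is stable, it has no dangerous path (defined below), it
is therefore a $\frac32$-approximation, and it is found in $O(m)$ time.

The algorithm runs on the given lists and has no acceptance rule. A woman
takes whoever proposes, and the number of proposals she has received
determines who may propose next. Thus there are no exceptions to analyse, no
copies to order and translate back, and no separate stable matching algorithm
to prove correct. What remains is to bound one counter from below and from
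above, once for stability and once for dangerous paths. The proof uses no
earlier result, and the existence of a stable matching is one of its
conclusions.

Several ingredients are borrowed. Dangerous paths and their role
(Lemma~\ref{count}) are taken from \cite{Paluch}; augmenting paths of length
three are also the target in \cite{Kir1,McDermid}. Letting a man favour single
women within a tie comes from \cite{Paluch,Kir2}, and giving a second chance
to a man who has run out of options comes from \cite{Kir1}. The resulting
three kinds of proposals correspond to Yokoi's three copies. Raising a price
by a fixed step is the mechanism of ascending auctions \cite{CK,DGS,Bert}, and
describing stable matchings by cutoffs is standard, see \cite{AL}. What we
believe to be new is that, in this problem, a count of proposals can replace
all decisions of the women.

\section{Algorithm}

Let $M$ be a matching and let $(w,u_1,w_1,u)$ be a path in $G$ such that
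$(u_1,w_1)\in M$, while the woman $w$ and the man $u$ are single. The path is
{\bf safe} if $u_1$ prefers $w_1$ to $w$ and $w_1$ prefers $u_1$ to $u$.
Otherwise it is {\bf dangerous}. For the ratio $\frac32$ it is enough to avoid
dangerous paths.

\begin{lemma}\label{count}
If a stable matching $M$ has no dangerous path, then $|N|\le\frac32|M|$ for
every stable matching $N$.
\end{lemma}

\begin{proof}
Let $k$ edges of $N$ have an end that is single in $M$. Since these edges do
not block $M$, each of them meets an edge of $M$ at its other end. No edge of
$M$ meets two of them, because it would then be the middle edge of a safe path
and would block $N$. Hence $k\le|M|$. The edges of $N$ cover $2|N|-k$ of the
$2|M|$ people matched in $M$, so $2|N|\le 2|M|+k\le 3|M|$.
\end{proof}

Each woman $w$ gives the {\bf score} $s_w(u)=2$ to the men $u$ in her worst
tie, the score $4$ to those in the next tie, and so on. Her {\bf counter}
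$c(w)$ is the number of proposals she has received so far. She is {\bf open}
to a neighbour $u$ if $c(w)<s_w(u)$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
Algorithm {\em Count}

\medskip
$M:=\emptyset$; \ $c(w):=0$ for every woman $w$

\smallskip
while some single man $u$ has a neighbour $w$ with $c(w)\le s_w(u)$

\hspace*{0.7cm} if some woman is open to $u$, then

\hspace*{1.4cm} $w\leftarrow$ a best woman on $L_u$ among those open to $u$,

\hspace*{2.3cm} with ties broken in favour of single women

\hspace*{0.7cm} else

\hspace*{1.4cm} $w\leftarrow$ any neighbour of $u$ with $c(w)=s_w(u)$

\hspace*{0.7cm} $u$ proposes to $w$: she leaves her partner, if any, and
$(u,w)$ joins $M$

\hspace*{0.7cm} $c(w)\leftarrow c(w)+1$
\end{minipage}}
\medskip

All choices left unspecified are arbitrary. As an example, take the following
lists, with tied people in parentheses.
\[
\begin{array}{ll@{\qquad\qquad}ll}
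u_1: & (w_1,w_2)    & w_1: & u_1\quad (u_2,u_3)\\
u_2: & w_1\quad w_3 & w_2: & u_1\\
u_3: & w_1          & w_3: & u_2
\end{array}
\]
Here $s_{w_1}(u_1)=4$ and all other scores are $2$. Let $u_1$ begin by
proposing to $w_1$. With $c(w_1)=1$ she is still open to everyone, so $u_2$
can take her, although she prefers $u_1$. Both $w_1$ and $w_2$ are now open to
$u_1$, and he chooses $w_2$, who is single. Nobody is open to $u_3$, but
$c(w_1)=2=s_{w_1}(u_3)$, so he takes $w_1$. Finally $u_2$ takes $w_3$.
Everyone is matched, whereas the stable matching $\{(u_1,w_1),(u_2,w_3)\}$ has
only two edges.

The analysis rests on one observation.

\begin{fact}\label{F}
A woman $w$ is single if and only if $c(w)=0$. If she is matched to $u$, then
$c(w)\le s_w(u)+1$. If moreover she was open to $u$ when he last chose her,
then $c(w)\le s_w(u)$.
\end{fact}

\begin{proof}
From her first proposal on, $w$ is matched to the last man $u$ who proposed to
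her. Just before his proposal we had $c(w)\le s_w(u)$, strictly if she was
open to him. Since then $c(w)$ has grown by exactly one.
\end{proof}

\begin{theorem}\label{main}
Algorithm Count runs in $O(m)$ time and returns a stable matching $M$ with no
dangerous path. Consequently $|N|\le\frac32|M|$ for every stable matching $N$.
\end{theorem}

\begin{proof}
By Fact~\ref{F} a woman $w$ receives at most $2|L_w|+1$ proposals, so the
algorithm stops after $O(m)$ proposals. In the next two steps $M$ and $c$ have
their final values. By the stopping condition,
\begin{equation}\label{stop}
s_w(u)<c(w)\quad\text{for every single man $u$ and every $w$ on $L_u$.}
\end{equation}

{\em Stability.} Let $(u,w)$ be an edge such that $u$ is single or prefers $w$
to his partner. Then $s_w(u)\le c(w)$. In the first case this follows from
(\ref{stop}). In the second case $w$ was not open to $u$ at his last proposal,
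and counters never decrease. In particular $c(w)>0$, so by Fact~\ref{F} she
has a partner $u'$ and
\[
s_w(u)\le c(w)\le s_w(u')+1 .
\]
Scores are even, so $s_w(u)\le s_w(u')$. Thus $(u,w)$ does not block $M$.

\smallskip
{\em Dangerous paths.} Let $(w,u_1,w_1,u)$ be a path with $(u_1,w_1)\in M$ and
with $w$ and $u$ single. Consider the last proposal of $u_1$, which is also
the last proposal to $w_1$. Since $c(w)=0$, the woman $w$ was single and open
to $u_1$ at that moment. Hence the woman he chose, $w_1$, was open to him too.
By (\ref{stop}) and Fact~\ref{F},
\[
2\le s_{w_1}(u)<c(w_1)\le s_{w_1}(u_1).
\]
So $w_1$ prefers $u_1$ to $u$. Also $c(w_1)>1$, so $w_1$ was already matched
when $u_1$ chose her rather than the single woman $w$. As he breaks ties in
favour of single women, he prefers $w_1$ to $w$. The path is therefore safe,
and Lemma~\ref{count} gives the ratio.

\smallskip
{\em Running time.} One bucket sort copies the scores into the men's lists in
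$O(m)$ time. Store each $L_u$ from best to worst, with each tie in any order.
Let $x$, $y$ and $z$ be the first entries $w$ of $L_u$ that currently satisfy
$c(w)=0$, $c(w)<s_w(u)$ and $c(w)\le s_w(u)$, respectively. Man $u$ proposes
to $x$ if she exists and is tied with (or equal to) $y$, otherwise to $y$ if
she exists, and otherwise to $z$. If $z$ does not exist, he never proposes
again and is set aside. Counters never decrease, so $x$, $y$ and $z$ are found
by three pointers that only move forward, advanced when it is $u$'s turn. With
the waiting men kept on a stack, the work is $O(|L_u|)$ for each man $u$ plus
$O(1)$ for each proposal, which is $O(m)$ in total.
\end{proof}

\section{Extension to the Hospitals-Residents problem}

Now let $W$ be a set of residents and $U$ a set of hospitals, where hospital
$u$ has a positive integer {\bf capacity} $b(u)$. An {\bf assignment} is a set
of edges that covers each resident at most once and each hospital $u$ at most
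$b(u)$ times. An edge $(u,w)$ blocks it if (1)~$w$ is unassigned or prefers
$u$ to her hospital, and (2)~$u$ has fewer than $b(u)$ residents or prefers
$w$ to one of them. An assignment is stable if no edge blocks it. We let the
hospitals propose and the residents count.

\begin{theorem}
A stable assignment of at least $\frac23$ of the largest possible size can be
found in $O(m)$ time.
\end{theorem}

\begin{proof}
We may assume $b(u)\le|L_u|$, since lowering a larger capacity to $|L_u|$
changes neither the assignments nor their blocking edges. As in the usual
cloning construction \cite{GI}, replace each hospital $u$ by $b(u)$ men, its
{\bf seats}. Each seat has the list $L_u$, and on a resident's list the seats
of $u$ all go into the tie that contained $u$. A matching of seats to
residents gives an assignment of the same size, and every assignment arises in
this way. An edge $(u,w)$ blocks the assignment exactly when the edge between
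$w$ and some seat of $u$ blocks the matching. So by Theorem~\ref{main},
Algorithm Count run on the seats gives the required assignment.

The enlarged lists need not be built. Every seat of $u$ has the score $s_w(u)$
defined by the original list $L_w$, so $w$ still receives at most $2|L_w|+1$
proposals. The seats of $u$ have identical lists and scores, so they can share
the same three pointers into $L_u$. There are at most $m$ seats, and the total
time is again $O(m)$.
\end{proof}

We do not treat capacities on both sides. That extension is sketched in
\cite{Paluch}, and a linear-time algorithm for it is given in \cite{CKY}.

\end{document}
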